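# Quantum key distribution at the trusted-source key rate from quantum dimension alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a measurement-device-independent quantum key distribution protocol whose two independent sources are unknown except for their dimension $d$. We prove a closed-form key rate that holds at any loss and against general attacks. For depolarizing noise it equals the rate of the two-basis protocol with perfectly characterized sources, in every dimension, and an explicit attack shows that our bound on the eavesdropper's information is exact. For qubits the tolerable error rate is 11.0%. The protocol uses test states that span the whole operator space. With only the four BB84 states the eavesdropper can learn strictly more, but we show that 7.9% can still be tolerated against collective attacks.

*Introduction –* With ideal devices, the BB84 protocol for quantum key distribution (QKD) [1] yields $1-2h(Q)$ secret bits per key round [2]. Here $Q$ is the error rate and $h$ is the binary entropy. Real devices depart from their models, and an eavesdropper Eve can exploit the difference. Device-independent QKD [3] needs no device model, but its Bell test tolerates little loss. Measurement-device-independent (MDI) QKD [4] tolerates high loss and leaves all detectors to Eve, but it trusts the sources. Flawed sources can be admitted if their states are known [5] or close to known states [6].

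Li *et al.* [7] and Yin *et al.* [8,9] asked how much key survives when only the dimension of the emitted states is known and the sources are independent of Eve. In the presence of noise, the known rates lie far below that of trusted sources.

We close this gap in two steps. First, a table of statistics with full rank certifies that the key states and the test states have the same average. Second, this fact and the dimension imply an entropic bound on Eve's information that involves no overlaps between states. We begin by reviewing the two earlier approaches. Logarithms are to base 2.

*Key distribution based on the CHSH value –* In Ref. [7], Alice and Bob send qubits $\rho_{xa}$ and $\sigma_{yb}$ to Eve, and generate key from $x=0$, $y=2$. From the rounds that Eve declares successful they compute correlators $c_{xy}$ and the Clauser–Horne–Shimony–Holt (CHSH) value $g=c_{00}+c_{01}+c_{10}-c_{11}$. The stated rate, adapted from Ref. [10], is

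$$R\ge 1-\log\left(1+\sqrt{2-g^2/4}\right)-h(Q).\tag{1}$$

For depolarizing noise it vanishes at $Q\approx5.2\%$.

Equation (1) needs a further assumption, because Eve's selection of rounds can depend on the settings. Take

$$\rho_{0a}=\sigma_{0a}=\sigma_{2a}=|a\rangle\langle a|,\qquad \rho_{10}=\sigma_{10}=\mathrm{diag}(r^2,1-r^2),\qquad \rho_{11}=\sigma_{11}=|1\rangle\langle1|.$$

Eve measures both qubits in the computational basis. She declares success always on outcome $00$, with probability $r^3$ on $11$, and never otherwise. Then $Q=0$, $c_{00}=1$, and

$$c_{01}=c_{10}=\frac{1+r^3}{1+2r-r^3},\qquad c_{11}=\frac{r(1+r^3)}{r+(2-r^2)^2}.$$

As $r$ goes from 1 to 0, $g$ goes from 2 to 3, so it equals $2\sqrt2$ for some $r$. Equation (1) then gives $R=1$, although Eve knows the whole raw key. We therefore use the full table of statistics.

*Key distribution based on mismatched-basis statistics –* Yin *et al.* [9] bounded the phase error rate of unknown qubit sources using mismatched-basis data, and Hwang, Su and Bae [11] improved the bound. Both bounds are maxima over unknown expansion coefficients. Setting all these coefficients to $1/\sqrt2$ shows that, for depolarizing noise, both are at least $5Q$. Neither gives key at $Q=4.3\%$. Qutrit sources were treated in Ref. [12], and general dimension at zero error in Ref. [13].

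In entanglement-based BB84, unknown qubit measurements are known to give $1-2h(Q)$ [14–16]. There all measurements act on one state, so basis independence is automatic. Unknown sources give no such guarantee. Recent prepare-and-measure protocols replace the dimension by other source assumptions [17], and their rates are not directly comparable with ours.

*MDI-QKD with certified basis independence –* On input $i$, Alice's source emits a state $\rho_i$ of dimension at most $d$. Bob's source similarly emits $\sigma_j$. The states are unknown and may be mixed. As in Ref. [7], the sources have no memory, and their internal randomness is independent of each other and of Eve. Eve controls everything else.

*Step 1. State preparation:* Alice chooses $i\in\mathcal I$ with probability $p_i>0$ and sends $\rho_i$. Bob chooses $j\in\mathcal J$ with probability $p'_j>0$ and sends $\sigma_j$. Some settings are designated as key settings, marked by 0/1 vectors $u$ for Alice and $u'$ for Bob.

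*Step 2. State measurement:* Eve announces success or failure for every round. Alice and Bob keep the first $m$ successful rounds, and abort if there are fewer.

*Step 3. Parameter estimation:* Each kept round is sampled with probability $\gamma\in(0,1)$, and its settings are disclosed. Let $N_{ij}$ count the sampled pairs. The protocol aborts unless $|N_{ij}/(\gamma m)-P_{ij}|\le\delta$ for all $i,j$, where $P$ is the expected distribution, fixed in advance. In unsampled rounds, each party reveals only whether a key setting was used. If both used one, the round is a key round.

*Step 4. Error correction and privacy amplification:* Alice sends $\lambda_{\rm EC}$ bits to correct and verify Bob's string. They then apply two-universal hashing to obtain $\ell$ bits.

We use the standard source-replacement picture. Let $\bar\rho=\sum_ip_i\rho_i$. Alice can prepare her states by measuring the reference system $A$ of a purification of $\bar\rho$ with the POVM $F_i=p_i(\bar\rho^{-1/2}\rho_i\bar\rho^{-1/2})^T$. Bob likewise has a system $B$ and a POVM $G_j$. Both systems have dimension at most $d$, and the measurements can be postponed until after Step 2.

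Under a collective attack, each kept round is in a state $\tau_{ABE}$ with

$$P_{ij}=\mathrm{Tr}[\tau_{AB}(F_i\otimes G_j)]\propto p_ip'_jY_{ij},\qquad Y_{ij}=\mathrm{Tr}[M(\rho_i\otimes\sigma_j)],\tag{2}$$

where $M$ is Eve's success operator. The overall success probability drops out of $P$.

Call nonnegative vectors $s,t$ *admissible* if

$$s^TP=u^TP,\qquad Pt=Pu'.\tag{3}$$

These conditions involve only the data. With $w=u^TPu'>0$, they define three normalized distributions,

$$P_{ZZ'}(i,j)=\frac{u_iP_{ij}u'_j}{w},\qquad P_{XX'}(i,j)=\frac{s_iP_{ij}t_j}{w},\qquad P_{ZX'}(i,j)=\frac{u_iP_{ij}t_j}{w}.\tag{4}$$

They play the roles of key-basis, test-basis and mismatched-basis data. The use of linear relations between states comes from Ref. [5], where the states are known; we infer the relations from the data. Rank as a dimension test appears in Ref. [18], and reweighting preparations to obtain exact equivalences in Ref. [19].

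*Security analysis model and final secret key rate –* We first treat collective attacks, for which the rate per key round is $R=I(Z{:}Z')-I(Z{:}E)$ [20]. Our main result is the following. *If $P$ has rank $d^2$, then for all sources, all collective attacks and all admissible $s,t$,*

$$I(Z{:}E)\le\chi:=\log d-I(X{:}X')+I(Z{:}X'),\tag{5}$$

$$R\ge I(Z{:}Z')+I(X{:}X')-I(Z{:}X')-\log d.\tag{6}$$

To prove this, write $P_{ij}=\mathrm{Tr}[F_iL_j]$ with $L_j=\mathrm{Tr}_B[\tau_{AB}(1\otimes G_j)]$. Since $P$ has rank $d^2$, the $L_j$ span all Hermitian operators on $A$. By Eq. (3), $\sum_i(s_i-u_i)F_i$ is orthogonal to every $L_j$, so it vanishes. The same argument applies to Bob, and hence

$$\sum_is_iF_i=\sum_iu_iF_i=:F,\qquad \sum_jt_jG_j=\sum_ju'_jG_j=:G.\tag{7}$$

Selecting a key round amounts to applying the filter $\sqrt F\otimes\sqrt G$, which leaves a normalized state $\omega_{ABE}$. By Eq. (7), both

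$$Z_i=u_iF^{-1/2}F_iF^{-1/2}\quad\text{and}\quad X_i=s_iF^{-1/2}F_iF^{-1/2}$$

are POVMs on the support of $F$. Bob's POVMs $Z'$ and $X'$ are defined in the same way. Their joint distributions on $\omega$ are exactly those in Eq. (4).

Now suppose that Bob measures $X'$ in a key round and gives the outcome to Eve. Let $\omega_{A|j}$ be Alice's state given outcome $j$, and let $S$ be the von Neumann entropy. Then

$$\begin{aligned}I(Z{:}E)&\le I(Z{:}X')+I(Z{:}E|X')\\&\le I(Z{:}X')+\sum_jP_{X'}(j)\,S(\omega_{A|j})\\&\le I(Z{:}X')+S(\omega_A)-I(X{:}X').\end{aligned}\tag{8}$$

The first inequality is data processing and the chain rule. For the second, give Eve a purification of $\omega_{A|j}$. Her information about $Z$ is at most her own entropy, which is $S(\omega_{A|j})$. The third is Holevo's bound for the ensemble $\{\omega_{A|j}\}$ measured with $X$. Since $S(\omega_A)\le\log d$, Eqs. (5) and (6) follow.

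This argument is in the spirit of the Koashi–Winter relation [21]. It does not use the dimension of $B$, so it also extends the entanglement-based rate of Refs. [14,15] to every $d$.

We now evaluate the rate. Let the key basis, $l=0$, be the computational basis. For $l=1,\dots,d$, take the test bases

$$|\phi_{la}\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}e^{2\pi\mathrm iak/d+\mathrm i(l-1)\varphi k^2}|k\rangle,\qquad\varphi=\frac{\pi}{2(d-1)^2}.$$

For $d=2$ these are the usual six states. In general their projectors span all operators. Indeed, a Fourier transform over $a$ gives $\sum_kz_k^{\,l-1}|k\oplus r\rangle\langle k|$, where $z_k=e^{\mathrm i\varphi[(k\oplus r)^2-k^2]}$ and $\oplus$ is addition modulo $d$. For $r\neq0$, the integers $(k\oplus r)^2-k^2$ are distinct and at most $(d-1)^2$ in modulus. The $z_k$ are thus distinct, and inverting a Vandermonde matrix gives every $|k\oplus r\rangle\langle k|$.

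In the honest protocol Alice sends these states and Bob their complex conjugates, uniformly within each basis. The relay projects onto the maximally entangled state $\Phi$. Depolarizing noise with visibility $0<v<1$ gives

$$Y_{ij}\propto vd\,|\langle\phi_i|\phi_j\rangle|^2+1-v,\qquad Q=(1-v)(d-1)/d.\tag{9}$$

This table has rank $d^2$, because the depolarizing map is invertible. Each basis sums to the identity, so suitably scaled uniform weights on the basis $l=1$ are admissible. They give $I(Z{:}X')=0$ and $I(X{:}X')=I(Z{:}Z')=\log d-h_d(Q)$, where $h_d(Q)=h(Q)+Q\log(d-1)$. Therefore

$$R\ge\log d-2h_d(Q).\tag{10}$$

This is the rate of the two-basis protocol with trusted devices [2,22]. It is positive up to $Q\approx11.0\%$ for $d=2$, $15.9\%$ for $d=3$ and $18.9\%$ for $d=4$. The test bases can be chosen rarely, so they cost nothing asymptotically.

Equation (10) is tight, by an extension of a qubit attack in Ref. [16]. Let all states be ideal except Bob's key states, which are $v|b\rangle\langle b|+(1-v)1/d$. Let

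$$M=v\Phi+\frac{1-v}{d}\sum_k|kk\rangle\langle kk|.$$

Then $\mathrm{Tr}[M(\rho\otimes\sigma^T)]=[v\,\mathrm{Tr}\rho\sigma+(1-v)\sum_k\rho_{kk}\sigma_{kk}]/d$. Every test state has a uniform diagonal, so this reproduces Eq. (9).

Eve applies $\sqrt M$ and keeps the output. In a key round with $Z=a$ she holds the normalized vector $\sqrt M|aa\rangle$. These $d$ vectors have pairwise overlap $v$, so their uniform mixture has eigenvalues $1-Q$ (once) and $Q/(d-1)$ ($d-1$ times). Thus $I(Z{:}E)=h_d(Q)$. No analysis can improve Eq. (10) for this table with standard one-way postprocessing.

*Security against general attacks –* Let $P$ have rank $d^2$ and positive entries, and let $s,t$ be admissible and strictly positive. Put

$$n_0=m(1-\gamma)w,\qquad\beta=4|\mathcal I||\mathcal J|\,e^{-m\gamma^2\delta^2/2}.$$

*There are constants $C,\delta_0>0$, depending only on $P,s,t,u,u',\gamma$ and $d$, such that for $\delta\le\delta_0$ and*

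$$\ell\le n_0[H(Z)-\chi]-Cm\delta-\lambda_{\rm EC}-2\log(1/\epsilon),\tag{11}$$

*the key is $(\epsilon+5\beta^{1/4})$-secret for all sources and all attacks.*

Secrecy here is the trace distance from an ideal key, weighted by the acceptance probability. The constants do not depend on the sources or on the number of lost rounds.

Take $\delta$ to be a large multiple of $\sqrt{\log(1/\epsilon)/m}$. Honest devices then pass with high probability, and efficient error correction gives the rate (6), with a correction of order $\sqrt m$ bits at fixed $\epsilon$. For the table (9), mixing in a small weight on all bases makes $s,t$ positive and approaches Eq. (10).

The proof has four parts. Constants in $O(\cdot)$ depend only on the parameters listed above, and we may assume $\beta\le1$.

*(a) Concentration.* After Step 2, the $m$ pairs $AB$ are in an arbitrary joint state with Eve. Measure them one after another. Let $\bar\tau$ be the average of their states, each conditioned on the earlier outcomes. By Azuma's inequality, the frequency of an outcome with effect $\Pi$ is within $\gamma\delta$ of $\mathrm{Tr}[\bar\tau\Pi]$, except with probability $2e^{-m\gamma^2\delta^2/2}$.

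We apply this to the sampled pairs, whose effects are $\gamma F_i\otimes G_j$, and to the outcome pairs in key rounds. Except with probability $\beta$, all these estimates hold. In that case, acceptance implies that the table of $\bar\tau$ is within $2\delta$ of $P$ in every entry.

*(b) Basis independence.* Fix the sources. If no state has a table within $2\delta$ of $P$, the protocol accepts with probability at most $\beta$ and is trivially secret. Otherwise fix such a state, with table $P'$.

Choose an invertible $d^2\times d^2$ submatrix of $P$. For small $\delta_0$, the same submatrix of $P'$ has a bounded inverse. Since $(u-s)^TP'=O(\delta)$, we can change $s$ by $O(\delta)$ on the chosen rows to obtain $s'>0$ with $(u-s')^TP'=0$ on the chosen columns. The operators $L_j$ of these columns form a basis, so $\sum_is'_iF_i=F$ exactly.

We obtain $t'$ in the same way, and define the POVMs $X$ and $X'$ from $s'$ and $t'$. They are fixed before the protocol starts.

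*(c) Min-entropy.* Let Bob measure $X'$ in the $n$ key rounds. This does not change the joint state of Alice and Eve. Let the register $\Gamma$, with value $c$, hold the public record and Bob's outcomes $j^n$. Write the accepted, subnormalized state as $\omega=\sum_c|c\rangle\langle c|\otimes\omega^c_{A^nE}$.

If Alice measures $X$, the pair $(i,j)$ in a key round has effect $(1-\gamma)s'_it'_jF_i\otimes G_j$. By (a), accepted runs have counts $n_0P_{XX'}(i,j)+O(m\delta)$, apart from a set of probability at most $\beta$. Call strings with such counts *$X$-good*. Similarly, if she measures $Z$, the counts are $n_0P_{ZX'}(i,j)+O(m\delta)$, which defines *$Z$-good* strings. Set

$$T_c=\sum_{i^n\ X\text{-good}}X_{i_1}\otimes\cdots\otimes X_{i_n}.$$

Then $0\le T_c\le1$ and $\sum_c\mathrm{Tr}[(1-T_c)\omega^c]\le\beta$. By the gentle measurement lemma [23], replacing each $\omega^c$ by $\sqrt{T_c}\,\omega^c\sqrt{T_c}$ changes $\omega$ by at most $2\sqrt\beta$ in trace norm.

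Now measure $Z$ and delete the outcomes that are not $Z$-good. The resulting state $\hat\omega_{Z^n\Gamma E}$ is within $2\sqrt\beta+\beta$ of the true one in trace norm. A positive operator is at most its trace times the identity, so Eve's operator for an outcome $z^n$ obeys

$$\mathrm{Tr}_{A^n}\!\left[\sqrt{T_c}\,Z_{z^n}\sqrt{T_c}\;\omega^c\right]\le\mathrm{Tr}[T_cZ_{z^n}]\;\omega^c_E.\tag{12}$$

Let $W(j|i)=P_{X'|X}(j|i)$ and $\xi_j=\sum_iW(j|i)X_i$. Every $X$-good string satisfies $\prod_kW(j_k|i_k)\ge2^{-n_0H(X'|X)-O(m\delta)}$. Hence

$$T_c\le2^{n_0H(X'|X)+O(m\delta)}\;\xi_{j_1}\otimes\cdots\otimes\xi_{j_n}.$$

The numbers $q(z,j)=\mathrm{Tr}[\xi_jZ_z]/d$ are nonnegative and sum to at most 1. By Gibbs' inequality, $\prod_kq(z_k,j_k)\le2^{-n\hat H}$, where $\hat H$ is the entropy of the empirical distribution of $(z^n,j^n)$. For $Z$-good strings, $n=n_0+O(m\delta)$ and $\hat H=H(ZX')+O(\delta)$, because $P_{ZX'}$ is positive on all possible pairs. Therefore

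$$\begin{aligned}-\log\mathrm{Tr}[T_cZ_{z^n}]&\ge n_0[H(ZX')-H(X'|X)-\log d]-Cm\delta\\&=n_0[H(Z)-\chi]-Cm\delta=:k_0.\end{aligned}\tag{13}$$

The equality holds because $X'$ has the same marginal in $P_{XX'}$ and $P_{ZX'}$. Equations (12) and (13) give $\hat\omega\le2^{-k_0}\,1_{Z^n}\otimes\omega_{\Gamma E}$, that is, $H_{\min}(Z^n|\Gamma E)_{\hat\omega}\ge k_0$.

*(d) Privacy amplification.* Discarding $j^n$ preserves this bound. The purified distance between $\hat\omega$ and the true state is at most $\bar\epsilon=\sqrt6\,\beta^{1/4}$. By Uhlmann's theorem, $\hat\omega$ has an extension to Bob's real raw key at the same distance.

Error correction and verification reveal $\lambda_{\rm EC}$ bits and delete some events, which lowers the min-entropy by at most $\lambda_{\rm EC}$. The leftover hash lemma [24] then bounds the secrecy parameter by $2\bar\epsilon+\frac12\,2^{(\ell-k_0+\lambda_{\rm EC})/2}$. This proves Eq. (11).

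*MDI-QKD with four states –* Finally, we ask whether the extra test states are needed. Consider qubit sources with only the settings $(k,a)$, where $k\in\{z,x\}$ and $a$ is a uniform bit. The key comes from $k=z$, and the table is that of BB84,

$$Y_{(k,a),(l,b)}\propto\tfrac14\left[1+\delta_{kl}(-1)^{a+b}v\right],\qquad v=1-2Q\in(0,1).\tag{14}$$

It has rank 3. *The supremum of Eve's information over all qubit sources and collective attacks satisfies*

$$h(Q)<\sup I(Z{:}E)\le h\big(2Q(1-Q)\big).\tag{15}$$

The lower bound shows that the rank condition cannot be dropped from Eq. (5). The upper bound gives key up to $Q\approx7.9\%$, with the same four states as Ref. [9].

For the lower bound, let $\hat x,\hat y,\hat z$ be the Pauli matrices. Let all states be ideal except Bob's key states, which are $(1\pm\sqrt{1-\alpha^2}\,\hat z+\alpha\hat y)/2$ for small $\alpha>0$. Define $q_0+q_1=1$ by $(q_0-q_1)\sqrt{1-\alpha^2}=v$. Eve applies

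$$|a,k\rangle\mapsto\sqrt{q_{a\oplus k}/2}\;|a\oplus k\rangle|e_a\rangle,$$

where $|e_0\rangle,|e_1\rangle$ are unit vectors with overlap $v$. Her success operator is $M=\frac14[1+(q_0-q_1)\hat z\otimes\hat z][1+v\,\hat x\otimes\hat x]$. Alice's states are real, so this reproduces Eq. (14).

Given Alice's key bit $a$, Eve's first qubit has $\langle\hat y\rangle=(-1)^a\kappa$, where $\kappa=2\alpha\sqrt{q_0q_1}$. After measuring $\hat y$, she holds $|e_a\rangle$ with priors $(1\pm\kappa)/2$. Hence

$$H(Z|E)\le h\!\left(\frac{1+\kappa}2\right)-h\!\left(\frac{1+\sqrt{\kappa^2+(1-\kappa^2)v^2}}2\right).$$

At $\kappa=0$ the right side is $1-h(Q)$. Its derivative with respect to $\kappa^2$ there is $[(1-v^2)\,\mathrm{artanh}(v)/v-1]/(2\ln2)<0$. So $I(Z{:}E)>h(Q)$ for small $\alpha$.

For the upper bound, rescale the effects so that $\mathrm{Tr}[\tau(F_i\otimes G_j)]$ equals the right side of Eq. (14). Put

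$$K_i=\mathrm{Tr}_A[\tau(F_i\otimes1)],\qquad G=G_{z0}+G_{z1},\qquad G'=G_{x0}+G_{x1},\qquad\Delta=G_{x0}-G_{x1}.$$

The table gives $\mathrm{Tr}[K_i(G-G')]=0$ for all $i$. We first construct a Hermitian operator $\Theta$ such that

$$-G\le\Theta\le G,\qquad\mathrm{Tr}[K_i\Theta]=v\,\mathrm{Tr}[K_i\Delta]\quad\text{for all }i.\tag{16}$$

If the $K_i$ span four dimensions, then $G=G'$, and $\Theta=v\Delta$ works.

Otherwise they span three dimensions. Congruences $G_j\to VG_jV^\dagger$, $K_i\to V^{-\dagger}K_iV^{-1}$ preserve Eq. (16). Also, the sum of two linearly independent positive qubit operators is invertible. We may thus assume $K_{z0}+K_{z1}=1$ and, after a rotation, that the $K_i$ span the real symmetric matrices. Then $\mathrm{Re}\,G=\mathrm{Re}\,G'$, and a further real congruence makes both equal to the identity. We now have

$$G=1+\alpha\hat y,\qquad\mathrm{Re}\,\Delta=\mu+\hat b,\qquad|\mu|+\|\hat b\|\le1,$$

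where $\alpha,\mu$ are real numbers and $\hat b$ is a real combination of $\hat x$ and $\hat z$.

The operator $\mathrm{Re}\,G_{z0}$ has expectations $(1\pm v)/2$ in the normalized states $K_{z0}$ and $K_{z1}$. Its eigenvalues therefore satisfy $\nu_1-\nu_2\ge v$. Positivity of $G_{z0}$ and $G_{z1}$ bounds their $\hat y$ coefficients, and Cauchy–Schwarz gives

$$|\alpha|\le\sqrt{\nu_1\nu_2}+\sqrt{(1-\nu_1)(1-\nu_2)}\le\sqrt{1-(\nu_1-\nu_2)^2}\le\sqrt{1-v^2}.$$

Take $\Theta=v(\mu G+\hat b)$, whose real part is $v\,\mathrm{Re}\,\Delta$. The operators $G\pm\Theta=(1\pm v\mu)G\pm v\hat b$ are positive, since $(1\pm v\mu)\sqrt{1-\alpha^2}\ge v\|\hat b\|$. This proves Eq. (16).

In key rounds Bob can therefore perform a binary measurement $X'$ whose effects before filtering are $(G\pm\Theta)/2$. The operators $L_\pm=\mathrm{Tr}_B[\tau(1\otimes(G\pm\Theta)/2)]$ satisfy

$$\mathrm{Tr}[F_{za}L_\pm]=\tfrac14,\qquad\mathrm{Tr}[F_{xa}L_\pm]=\tfrac14[1\pm(-1)^av^2].$$

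Thus $X'$ is uniform and $I(Z{:}X')=0$. Alice's conditional states are $\omega_\pm=2\sqrt FL_\pm\sqrt F$, with $F=F_{z0}+F_{z1}$.

A congruence on her side leaves $\det\omega_\pm$ unchanged and brings $L_\pm$ to the form $(1\pm D)/2$. Then $\mathrm{Tr}F=1$, so $\det F\le1/4$. Moreover, $D$ has expectations $\pm v^2$ in the normalized operators $F_{xa}$, so $\det D\le-v^4$. It follows that

$$\tfrac12\sum_\pm4\det\omega_\pm=4\det F\,(1+\det D)\le1-v^4.$$

The entropy of a qubit state with $y=1-4\det\omega$ is $1-\sum_{n\ge1}y^n/[2n(2n-1)\ln2]$, which is decreasing and concave in $y$. The second line of Eq. (8) now gives $I(Z{:}E)\le h((1-v^2)/2)=h(2Q(1-Q))$. This completes the proof of Eq. (15).

*Conclusion –* Independent, memoryless sources of known dimension give the two-basis key rate of trusted sources, at any loss and against general attacks, provided that the observed table has full rank. Four qubit states fall strictly short of this rate but improve on the earlier bounds.

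Our four-state bound covers only the table (14) and collective attacks, and the exact optimum in Eq. (15) remains open. We have not optimized the finite-size constants. Sources with memory, or with leakage outside the $d$-dimensional space, need a separate analysis.
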